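# Chimera states at every value of the asymmetry parameter in nonlocally coupled nonhyperbolic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that nonlocal rotational matrix coupling produces attracting frequency and amplitude chimeras at every value of the asymmetry parameter, $0\le\alpha<2\pi$. This holds for an open set of three-dimensional flows whose closure contains every flow with a dissipative homoclinic tangency. The chimeras exist at all sufficiently weak couplings and all large ensemble sizes, have incoherent domains of prescribed position and width, and never collapse. The mechanism is that the period-three and period-four windows near a tangency respond to the coupling with opposite signs. We also prove that uniformly hyperbolic chaotic attractors support no attracting chimeras at weak coupling, so the choice of the individual system cannot be arbitrary.

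## I. Introduction

A ring of identical oscillators can divide itself into a coherent and an incoherent part. Kuramoto and Battogtokh [1] discovered this behavior, and Abrams and Strogatz [2] named it a chimera. In their phase models it is seen for phase lags near $\pi/2$, and in finite rings it is typically a long transient [3]. The same restriction on the lag appeared when rotational matrix coupling was applied to neuronal oscillators [4].

Gopal *et al.* [5] simulated Rössler, Lorenz and Hindmarsh-Rose ensembles with this coupling. They found frequency and amplitude chimeras over much of the interval $0<\alpha<\pi/2$, and proposed that any nonlinear system would behave in this way. Semenova *et al.* [6] conjectured instead that chimeras require nonhyperbolic chaos, while Cano and Cosenza [7] observed them in coupled Lozi maps at finite coupling. These conclusions rest mainly on numerical examples.

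Several mechanisms are known. Units can be distributed irregularly over the branches of a collective oscillation [8] or over coexisting attractors [9], and incoherent units can stabilize coherent ones [10]. Persistent chimeras have been observed for phase oscillators with higher harmonics [11], and weak chimeras have been constructed rigorously for suitably chosen phase interactions [12,13]. To our knowledge, no earlier theorem gives attracting chimeras for a generic class of chaotic flows, for all $\alpha$, or in both respects uniformly in the size of the ring.

In this paper we prove such a theorem, and show that it fails for hyperbolic attractors. The arrangement of the incoherent units follows the ideas of Refs. [8,9]. The main new step is an asymptotic formula for the phase interaction of stable cycles near a homoclinic tangency, which shows that they can be made to lock whatever the value of $\alpha$. All results are analytical and concern weak coupling.

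The article is organized as follows. Section II introduces the ensemble and gives a condition on one oscillator that guarantees chimeras. Their strengths of incoherence are evaluated in Sec. III. Section IV verifies the condition near a homoclinic tangency. Section V contains the main result (Theorem 3) and the negative result for hyperbolic systems. Section VI concludes.

## II. Frequency and amplitude chimeras in an ensemble with a locking cycle

Let $f$ be a smooth vector field on $\mathbb R^3$ and $X_i=(x_i,y_i,z_i)$. The ensemble of Ref. [5] is

$$
\dot X_i=f(X_i)+\varepsilon B_\alpha\sum_{j=1}^N G_{ij}(X_j-X_i),\qquad
B_\alpha=\begin{pmatrix}\cos\alpha&\sin\alpha&0\\-\sin\alpha&\cos\alpha&0\\0&0&0\end{pmatrix}. \tag{1}
$$

Here $G_{ij}=1/(2P)$ if $j$ belongs to the window $\{i-P,\dots,i+P\}$ modulo $N$, and $G_{ij}=0$ otherwise. We fix an arbitrary $r_0>0$ and allow every coupling radius $r_0\le P/N<1/2$.

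Let $\gamma$ be a hyperbolic stable cycle of $f$ with period $T$. Let $\Theta$ be its asymptotic phase, so that $\nabla\Theta\cdot f=1$, and put $Z(t)=\nabla\Theta(\gamma(t))$. The usual phase interaction function [14] is

$$
H_\alpha(\varphi)=\frac1T\int_0^T Z(t)\cdot B_\alpha[\gamma(t+\varphi)-\gamma(t)]\,dt. \tag{2}
$$

**Definition.** The cycle is *locking at* $\alpha$ if there are an integer $k\ge2$ and numbers $0<a<T/(4k)$ and $0<c_-<c_+$ such that, for $l=0,\dots,k-1$ and $|\varphi|\le2a$,

$$
c_-<H_\alpha'(lT/k+\varphi)<c_+,\qquad |H_\alpha(lT/k)|<\frac{qac_+}{6}, \tag{3}
$$

where $q=(c_-/16c_+)^J/J!$ and $J=\lceil4/r_0\rceil$.

We call the $k$ phase offsets $lT/k$ *sheets*. A *pattern* labels each site either with a sheet $l_i$ of $\gamma$ or with one of finitely many other hyperbolic stable cycles of $f$, if there are any. Let $A$ be the set of sites placed on $\gamma$. The pattern is *$\kappa$-admissible* if every window contains at most $2\kappa P$ sites outside $A$. The sheet labels are unrestricted.

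**Theorem 1.** *Let $\gamma$ be locking at $\alpha$. There are positive constants $\kappa,\varepsilon_0,\delta_0,K$, independent of $N$ and $P$, with the following property. For $0<\varepsilon<\varepsilon_0$ and every $\kappa$-admissible pattern, Eq. (1) has an attractor with an open neighborhood $U$ such that all solutions starting in $U$ satisfy:*

*(a) Neighbors on the same sheet obey $\limsup_{t\to\infty}|X_{i+1}-X_i|\le K/P$.*

*(b) Neighbors with different labels obey $|X_{i+1}-X_i|\ge\delta_0$ for all $t\ge0$.*

*(c) The phase differences between sites of $A$ remain bounded. Each unit stays near its assigned cycle, and its phase velocity differs from that of the cycle by at most $K\varepsilon$.*

*If $x$ has only nondegenerate critical points along the cycles, (c) also holds for frequencies defined by counting the maxima of $x_i(t)$.*

*Proof.* All $O(\cdot)$ terms, and the constants written $K$, are uniform in $N$, $P$ and the pattern.

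*Step 1: Reduction.* Near each cycle choose coordinates $(\theta,\nu)$, with $\theta=\Theta$, in which the uncoupled equations are $\dot\theta=1$ and $\dot\nu=g(\theta,\nu)$, with $g(\theta,0)=0$. After a periodic linear change of $\nu$ given by a Lyapunov matrix, there is $\chi>0$ such that

$$
(\nu-\tilde\nu)\cdot[g(\theta,\nu)-g(\theta,\tilde\nu)]\le-\chi|\nu-\tilde\nu|^2 \tag{4}
$$

in a small tube $|\nu|,|\tilde\nu|\le\rho$. While all units lie in their tubes, the coupling is $O(\varepsilon)$. For $\varepsilon\ll\rho$ the tubes are therefore forward invariant, $\limsup|\nu_i|=O(\varepsilon)$, and $\dot\theta_i=1+O(\varepsilon)$.

For $i\in A$ put $\psi_i=\theta_i-t-l_iT/k$, lifted to $\mathbb R$. Integration over one period gives

$$
\psi_i(t+T)=\psi_i(t)+\varepsilon T\Big[\sum_{j\in A}G_{ij}H_\alpha\big(\psi_j-\psi_i+\tfrac{(l_j-l_i)T}{k}\big)+O(\kappa+\rho+\varepsilon)\Big]. \tag{5}
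$$

Let $D=\max\psi_i-\min\psi_i$, and let $U$ be the set where all $|\nu_i|<\rho$ and $D<a$.

*Step 2: Locking.* While $D\le2a$, Eq. (3) and the mean value theorem turn Eq. (5) into

$$
\psi(t+T)=\Pi_t\psi(t)+\varepsilon Te(t).
$$

Here $\Pi_t$ is a stochastic matrix with off-diagonal entries $\varepsilon Tc_{ij}G_{ij}$, where $c_-<c_{ij}<c_+$. For small $\kappa,\rho,\varepsilon$ we have $|e|_\infty\le qac_+/6$. With $s=\varepsilon Tc_+$, and $G_A$ the restriction of $G$ to $A$, we have entrywise

$$
\Pi_t\ge(1-2s)I+s(c_-/c_+)G_A. \tag{6}
$$

Divide the ring into arcs with between $\lceil P/4\rceil$ and $2\lceil P/4\rceil-1$ sites. There are at most $J$ arcs, and any two sites in equal or adjacent arcs are coupled. For $\kappa\le1/16$ each arc contains at least $P/8$ sites of $A$. Counting paths of length $J$ shows that every entry of $G_A^J$ is at least $(P/8)^{J-1}(2P)^{-J}=16^{1-J}/(2P)$.

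Let $n_0=\lceil1/s\rceil$. As $s\to0$,

$$
\binom{n_0}{J}s^J(1-2s)^{n_0-J}\to\frac{e^{-2}}{J!}>\frac1{8J!}.
$$

By Eq. (6), for small $\varepsilon$ every entry of a product of $n_0$ matrices $\Pi_t$ is at least $q/P$, and hence at least $q/|A|$. Such a product reduces $D$ by a factor $1-q$; this is Dobrushin's contraction estimate. Over $n_0$ steps the errors add at most $2n_0\varepsilon T\sup|e|_\infty\le qa/2$. Thus

$$
D(t+n_0T)\le(1-q)D(t)+qa/2,
$$

and at intermediate times $D$ exceeds $D(t)$ by at most $qa/2+O(\varepsilon)$.

By induction, $D(0)\le a$ implies $D<2a$ for all time, and $D<a$ after a fixed transient. So the flow eventually carries $\overline U$ into $U$, and $U$ contains an attractor. This also proves (c).

*Step 3: Coherence.* Let $i$ and $i+1$ lie on the same sheet. Regard all $X_j(t)$ as given inputs. Both units solve

$$
\dot X=f(X)+\varepsilon B_\alpha\sum_jG_{ij}(X_j(t)-X),
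$$

apart from a forcing $\varepsilon B_\alpha(X_{i+1+P}-X_{i-P})/(2P)$ on unit $i+1$. Their coordinate differences therefore satisfy

$$
\frac{d\Delta\theta}{dt}=-\varepsilon\,b(t)\Delta\theta+\varepsilon\,O(|\Delta\nu|+1/P). \tag{7}
$$

Up to $O(\kappa+\rho)$, the function $-b(t)$ is the mean over $\theta$ between $\theta_i$ and $\theta_{i+1}$ of

$$
\sum_{j\in A}G_{ij}\,\partial_\theta\{Z(\theta)\cdot B_\alpha[\gamma(\theta_j)-\gamma(\theta)]\}.
$$

Averaged over one period, each derivative becomes $-H_\alpha'(\theta_j-\theta)+O(\varepsilon)$. Since $D<2a$, Eq. (3) applies, and the average of $b$ over any interval of length $T$ is at least $c_-/2$. Equation (7) then gives

$$
\limsup|\Delta\theta|\le K(\limsup|\Delta\nu|+1/P).
$$

From Eq. (4) and $\partial_\theta g=O(\rho)$ we also obtain

$$
\limsup|\Delta\nu|\le K(\rho+\varepsilon)\limsup|\Delta\theta|+K\varepsilon/P.
$$

For small $\rho$ and $\varepsilon$ these two inequalities prove (a).

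*Step 4: Incoherence.* Different cycles have disjoint tubes. On different sheets of $\gamma$, the phases differ modulo $T$ by at least $T/k-2a>T/(2k)$. As $\gamma$ is an embedded curve, (b) follows for small $\rho$.

Finally, $\dot x_i$ and $\ddot x_i$ are within $O(\rho+\varepsilon)$ of their values on the cycle at phase $\theta_i$. In the nondegenerate case $x_i$ therefore has the same number of maxima per revolution as the cycle. ∎

## III. Quantitative characterization of the chimera states

We use the strength of incoherence of Refs. [5,15], with the Euclidean norm. The ring is divided into a fixed number of equal bins. A bin counts as incoherent if the long-time average of the standard deviation of $X_i-X_{i+1}$ over the bin exceeds a threshold $\delta$. The fraction of such bins is $S$. Replacing $X_i$ by the mean frequency $\omega_i$, obtained by counting maxima, gives $S_\omega$.

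Choose any bins to be *ordered*, meaning that all their sites lie on one sheet. Make the remaining fraction $w$ of the bins *disordered*, meaning that at least a fixed proportion $p_0>0$ of their neighboring pairs have different labels.

The mean of $X_i-X_{i+1}$ over a bin telescopes to $O(1/N)$. By Theorem 1, the mean square is eventually $O(1/N)$ in an ordered bin and at least $p_0\delta_0^2$ in a disordered one. Hence $S=w$ for any fixed $0<\delta<\delta_0\sqrt{p_0}$ and all large $N$.

If only sheets are used, all frequencies coincide by (c), so $S_\omega=0$. Now suppose that $f$ has other stable cycles with different frequencies. Assign every $\lceil2/\kappa\rceil$-th site of the disordered bins to one of them. This pattern is admissible for large $N$, and the same calculation gives $S_\omega=w$ for a small fixed threshold.

| Labels in the disordered bins | $S$ | $S_\omega$ | State |
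|---|---|---|---|
| Sheets of $\gamma$ only | $w$ | $0$ | Amplitude chimera |
| Sheets and other cycles | $w$ | $w$ | Frequency chimera |

These are the signatures by which Ref. [5] identifies the two states. Distinct patterns that agree on an ordered bin give disjoint attractors, so the number of chimeras grows exponentially with $N$.

## IV. Global bifurcation scenario near a homoclinic tangency

Let $f_\mu$ be a smooth family. Suppose $f_0$ has a saddle cycle $O$ with multipliers $|\lambda|<1<|\sigma|$ that is *dissipative*, meaning $|\lambda\sigma|<1$. Suppose its stable and unstable manifolds have a quadratic tangency along an orbit $\Gamma$, which $\mu$ unfolds with nonzero speed. Assume that $\ln|\lambda|/\ln|\sigma|$ is irrational.

By Sternberg's theorem with parameters (see Ref. [16]), a section of $O$ has $C^3$ coordinates in which the return map is $\Phi_0(\xi,\eta)=(\lambda\xi,\sigma\eta)$. The orbit $\Gamma$ leaves through $(0,\eta^-)$ and returns through $(\xi^+,0)$. After reparametrizing $\mu$, the transition map along $\Gamma$ is

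$$
\Phi_1(\xi,\eta^-+\zeta)=\big(\xi^++b\zeta+O(|\xi|+\zeta^2),\ \mu+c\xi-d\zeta^2+O(\xi^2+|\xi\zeta|+|\zeta|^3)\big), \tag{8}
$$

with $bcd\ne0$. All coefficients depend continuously on $\mu$.

Let $t_0$ and $t_1$ be the flight times of $\Phi_0$ and $\Phi_1$. At $\mu=0$ define the *shear* $\tau=b\tau_1+\tau_2+\tau_3$, where

$$
\tau_1=\sum_{i\ge0}\lambda^i\partial_\xi t_0(\lambda^i\xi^+,0),\qquad
\tau_2=\sum_{i\ge1}\sigma^{-i}\partial_\eta t_0(0,\sigma^{-i}\eta^-),\qquad
\tau_3=\partial_\eta t_1(0,\eta^-).
$$

Let $\mathbf w(t)$ solve the adjoint equation $\dot{\mathbf w}=-Df_0(\Gamma)^{\mathsf T}\mathbf w$, with $\mathbf w\cdot f_0=0$ and with restriction $d\eta$ to the section at $(\xi^+,0)$. Because of the tangency, $\mathbf w$ decays exponentially as $t\to\pm\infty$. Define the Melnikov integral

$$
v_\alpha=\int_{-\infty}^{\infty}\mathbf w\cdot B_\alpha f_0(\Gamma)\,dt=v_0\cos\alpha+v_{\pi/2}\sin\alpha. \tag{9}
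$$

**Theorem 2.** *There are universal constants $s_3<0<s_4$ with the following property. For $k=3,4$ and large even $n$, there are parameters $\mu_n\to0$ at which $f_{\mu_n}$ has a hyperbolic stable cycle making $k$ excursions along $\Gamma$, and*

$$
T\sigma^{-n}H_\alpha'(0)\longrightarrow-\tau s_kv_\alpha \tag{10}
$$

*uniformly in $\alpha$, where $\sigma=\sigma(\mu_n)$. Given a compact set of angles on which this limit is positive, the cycle is locking at all of them for large $n$.*

*Proof. Step 1: The cycles.* We use the standard rescaling [16],

$$
\xi=\lambda^n(\xi^++\sigma^{-n}W),\qquad \zeta=\sigma^{-n}Y/d,\qquad M=d\sigma^{2n}(\mu+c\lambda^n\xi^+-\sigma^{-n}\eta^-).
$$

Any fixed $M$ is attained at some $\mu_n\to0$. By Eq. (8) and $|\lambda\sigma|<1$, the map $\Phi_0^n\circ\Phi_1$ converges in $C^1$ on bounded sets to

$$
(Y,W)\mapsto(M-Y^2,\ bY/d).
$$

Put $Y_0=0$ and $Y_{j+1}=M-Y_j^2$. The function $Y_3(M)$ changes sign on $(1.75,1.76)$, and $Y_4(M)$ changes sign on $(1.31,1.32)$. At these roots the limit map has a superstable cycle of period $k=3$ or $4$. For large $n$ it persists and gives a stable cycle $\gamma$ of the flow.

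Denote its section points near $(0,\eta^-)$ and $(\xi^+,0)$ by $Q_j^-$ and $Q_j^+$, with $j$ modulo $k$. Thus $Q_j^-=\Phi_0^nQ_j^+$ and $Q_{j+1}^+=\Phi_1Q_j^-$.

*Step 2: The phase gradient.* Write $(p_j^\pm,u_j^\pm)=(\partial_\xi\Theta,\partial_\eta\Theta)$ at $Q_j^\pm$. Differentiating $\Theta\circ\Phi_0=\Theta+t_0$ and iterating $n$ times gives

$$
p_j^+=\lambda^np_j^--\tau_1+o(1),\qquad u_j^+=\sigma^n[u_j^--\tau_2+o(1)].
$$

Differentiating $\Theta\circ\Phi_1=\Theta+t_1$ and using Eq. (8) gives

$$
\begin{aligned}
p_j^-&=O(1+|p_{j+1}^+|+|u_{j+1}^+|),\\
u_j^-&=[b+o(1)]p_{j+1}^++\sigma^{-n}[-2Y_j+o(1)]u_{j+1}^+-\tau_3+o(1).
\end{aligned}
$$

Eliminate $p_j^-$ and $u_j^-$. Since $(\lambda\sigma)^n\to0$, the resulting linear system for $p_j^+$ and $\sigma^{-n}u_j^+$ converges, and its limit is invertible because $Y_0=0$. We obtain

$$
p_j^+\to-\tau_1,\qquad \sigma^{-n}u_j^+\to-\tau\beta_j,\qquad\text{where}\quad \beta_j=1-2Y_j\beta_{j+1}. \tag{11}
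$$

Define $s_k=\sum_j\beta_j$. In both cases $\beta_0=1$.

- For $k=3$ we have $Y_2\in(-1.34,-1.31)$. Hence $\beta_2\in(3.62,3.68)$ and $\beta_1<-11.6$, so $s_3<0$.
- For $k=4$ we have $Y_2\in(-0.43,-0.40)$ and $Y_3\in(1.13,1.16)$. Hence $\beta_3\in(-1.32,-1.26)$, $\beta_2\in(-0.14,0)$ and $\beta_1>1$, so $s_4>0$.

*Step 3: The interaction function.* The estimates above give $p_j^-=O(\sigma^n)$ and $u_j^-=O(1)$. Iterating the local relation backward from $Q_j^-$, and using $Z\cdot f=1$, we find

$$
\sigma^{-n}|Z|\le K(|\sigma|^{-i}+|\lambda|^{n-i})\quad\text{at }\Phi_0^iQ_j^+,\qquad 0\le i\le n. \tag{12}
$$

Cut $\gamma$ at the midpoints of its $k$ passages near $O$, and place the time origin of the $j$th piece at $Q_j^+$. On this piece $\sigma^{-n}Z$ solves the adjoint equation, so by Eq. (11) it converges locally uniformly to $-\tau\beta_j\mathbf w$. By Eq. (12) it is bounded by a fixed function decaying exponentially in $|t|$. Dominated convergence in

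$$
TH_\alpha'(0)=\int_0^TZ\cdot B_\alpha f(\gamma)\,dt
$$

proves Eq. (10). It also follows that $\int_0^T|Z|\,dt\le K\sigma^n$.

*Step 4: Locking.* Successive passages near $O$ satisfy

$$
|\Phi_0^iQ_j^+-\Phi_0^iQ_{j+1}^+|\le|\lambda|^i|Q_j^+-Q_{j+1}^+|+|\sigma|^{i-n}|Q_j^--Q_{j+1}^-|.
$$

The sum of the right side over $i$ tends to zero. Both the positions and the accumulated flight times of successive rounds therefore agree up to $o(1)$, so

$$
\sup_t|\gamma(t+T/k)-\gamma(t)|\to0.
$$

Put $\hat H=T\sigma^{-n}H_\alpha$. The integral bound on $Z$ shows that $|\hat H''|\le K$, and that $\hat H(\varphi+lT/k)-\hat H(\varphi)\to0$ uniformly, together with its derivative. In particular $\hat H(lT/k)\to0$.

Where the limit in Eq. (10) is bounded below by a positive number, $\hat H$ thus satisfies Eq. (3) for large $n$, with $a$ and $c_\pm$ independent of $n$. Condition (3) is unchanged when $H_\alpha$ and $c_\pm$ are multiplied by the same positive constant, and $T\to\infty$ ensures $a<T/(4k)$. ∎

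Locking is an open condition. So if $\tau\ne0$ and $v_\alpha\not\equiv0$, then for every $\alpha$ except the two zeros of $v_\alpha$, the given family has parameter intervals with attracting amplitude chimeras accumulating at $\mu=0$. The period-three window serves one half of the circle of angles and the period-four window serves the other. This conclusion uses a single cycle, so it does not require the individual oscillator to be multistable.

## V. Chimeras in ensembles of nonhyperbolic and hyperbolic systems

We now obtain both kinds of chimera, at all angles, from one and the same oscillator. For $m\ge3$, let $\mathcal C_m$ be the set of smooth vector fields having $m$ hyperbolic stable cycles such that:

- $x$ has only nondegenerate critical points along them, and their frequencies are distinct;
- for every $\alpha\in[0,2\pi)$, at least one of them is locking at $\alpha$.

The functions $\gamma$, $Z$, $H_\alpha$ and $H_\alpha'$ vary continuously with $f$ in the $C^1$ topology, and the circle of angles is compact. Hence $\mathcal C_m$ is open. For each of its members the constants in Theorem 1 can be chosen independently of $\alpha$.

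The *dissipative Newhouse domain* is the interior of the closure of the set of fields having a homoclinic tangency of a dissipative saddle cycle. It is nonempty and accumulates on every such field [16,17].

We need the following result of Gonchenko, Shilnikov and Turaev [18], which appears in this form as Proposition 2.19 of Ref. [19]. *Given a quadratic homoclinic tangency of a dissipative saddle and any $m$, an arbitrarily $C^\infty$-small perturbation produces a dissipative saddle with $m$ distinct orbits of quadratic homoclinic tangency.* It is stated for surface maps and applies to three-dimensional flows through their Poincaré maps.

**Theorem 3.** *Let $m\ge3$. Every smooth vector field on $\mathbb R^3$ with a homoclinic tangency of a dissipative saddle cycle is a $C^\infty$ limit of fields in $\mathcal C_m$. In particular, $\mathcal C_m$ contains an open and dense subset of the dissipative Newhouse domain.*

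*For each $f\in\mathcal C_m$ there is $\varepsilon_0>0$ such that Eq. (1) has the attracting amplitude and frequency chimeras of Sec. III for every $\alpha\in[0,2\pi)$, every $0<\varepsilon<\varepsilon_0$, every $r_0\le P/N<1/2$ and all large $N$. The frequency chimeras can use all $m$ frequencies.*

*Proof.* The second part follows from Theorem 1 and Sec. III. For the first part we make a sequence of arbitrarily small perturbations.

*Step 1: Independent tangencies.* Make the tangency quadratic and apply the quoted result, obtaining orbits $\Gamma_1,\dots,\Gamma_m$ homoclinic to a saddle $O$. Choose small disjoint flow boxes $V_j$, each meeting $\Gamma_j$ in one arc and avoiding $O$ and the other orbits $\Gamma_i$. Perturbations in these boxes unfold the tangencies independently. We can therefore adjust a multiplier to make $\ln|\lambda|/\ln|\sigma|$ irrational and then restore all $m$ tangencies.

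After a small rotation of the vector field, $f_3(f_1^2+f_2^2)\ne0$ at the center of each box, where $f=(f_1,f_2,f_3)$. This says that $f$, $B_0f$ and $B_{\pi/2}f$ are linearly independent there.

*Step 2: Nonzero shear.* Multiply $f$ by a function close to $1$ that equals $1$ on $\Gamma_j$ and outside $V_j$. This preserves all orbits and can change $\partial_\eta t_1$ for $\Gamma_j$ by any small amount. So we may assume that each shear $\tau^{(j)}$ is nonzero.

*Step 3: Generic Melnikov vectors.* Let $\mathbf v_j=(v_0,v_{\pi/2})$ for $\Gamma_j$. Conjugate $f$ by $X\mapsto X+s\,\phi(X)\ell(X)\mathbf e$. Here $\phi\ge0$ is a narrow bump function at the center of $V_j$, the function $\ell$ vanishes on $\Gamma_j$, and $\mathbf w\cdot\mathbf e\ne0$ on the support of $\phi$. The orbit and its shear are unchanged, while

$$
\frac{dv_\alpha}{ds}\Big|_{s=0}=-\int\phi\,(\mathbf w\cdot\mathbf e)\,d\ell(B_\alpha f)\,dt.
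$$

At the center of the box, $d\ell$ can be any covector annihilating $f$. By the linear independence in Step 1, these variations of $\mathbf v_j$ span $\mathbb R^2$. We may thus assume that $\mathbf v_1,\mathbf v_2,\mathbf v_3$ are pairwise linearly independent.

*Step 4: Covering the circle.* There is a relation $\sum_{j=1}^3e_j\tau^{(j)}\mathbf v_j=0$ with all $e_j\ne0$. Since $s_3<0<s_4$, we can choose $k_j\in\{3,4\}$ so that $-s_{k_j}$ has the sign of $e_j$. The vectors

$$
\mathbf h_j=-\tau^{(j)}s_{k_j}\mathbf v_j,\qquad j=1,2,3,
$$

then span the plane and have a vanishing combination with positive coefficients. Consequently, for some $c_0>0$, the three compact sets

$$
I_j=\{\alpha:\ \mathbf h_j\cdot(\cos\alpha,\sin\alpha)\ge c_0\}
$$

cover the circle.

Unfold each $\Gamma_j$ inside $V_j$ and apply Theorem 2, taking $k_j=3$ for $j>3$. For large $n$ the resulting cycle $\gamma_j$ avoids the other boxes, so the $m$ unfoldings can be carried out together. For $j\le3$, the cycle $\gamma_j$ is locking throughout $I_j$.

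Finally, by Sard's theorem, a further small rotation makes the critical points of $x$ on all the cycles nondegenerate. Small local time changes make the frequencies distinct. Both operations preserve locking. ∎

The hypothesis of Theorem 3 is broad. Crovisier and Yang [20] proved that every flow on a compact three-manifold is a $C^1$ limit of singular hyperbolic flows or of flows with homoclinic tangencies. Some hypothesis is nevertheless necessary, as the next theorem shows. It applies, for example, to a suspended Plykin attractor in $\mathbb R^3$.

**Theorem 4.** *Let $\Lambda$ be a uniformly hyperbolic attractor of $f$ with a nontrivial unstable bundle. There are a neighborhood $V$ of $\Lambda$ and constants $\delta,\varepsilon_0>0$, independent of $N$, $P$ and $\alpha$, such that for $0\le\varepsilon<\varepsilon_0$ and $i\ne j$ the initial conditions in $V^N$ satisfying*

$$
\limsup_{t\to\infty}|X_i-X_j|<\delta
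$$

*form a meagre set. In particular, no open subset of $V^N$ develops a coherent domain.*

*Proof.* Let $K\ge1$ bound the forward linearized flow on $E^{cs}=E^s\oplus\mathbb Rf$. Choose $t_*$ so that the time-$t_*$ map expands $E^u$ by at least $4K$. Let $V$ be a small trapping neighborhood and $\Psi$ the time-$t_*$ map of Eq. (1). In the maximum norm over sites, $\Psi$ is $O(\varepsilon)$-close in $C^1$ to the uncoupled map, uniformly in $N$, $P$ and $\alpha$. So $\Psi$ preserves $V^N$ for small $\varepsilon$.

Take an orbit $X^m=\Psi^m(X^0)$. Write the displacement of a nearby orbit as $W^m=(u^m,s^m)$, using for each unit orthonormal bases of $E^u$ and $E^{cs}$ at a nearest point of $\Lambda$. Take the maximum norm over sites and over the two components. If $V$, $\rho$ and $\varepsilon_0$ are small, then for $|W^m|\le\rho$,

$$
u^{m+1}=U_mu^m+R_m^u(W^m),\qquad s^{m+1}=S_ms^m+R_m^s(W^m). \tag{13}
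$$

Here $\|U_m^{-1}\|\le1/(4K)$, $\|S_m\|\le K$, $R_m(0)=0$, and $R_m$ has Lipschitz constant at most $1/8$.

Fix $n$. Prescribe $s^0=0$, and let $u^n$ have size $\rho$ at site $i$ and vanish elsewhere. Solve the first equation of (13) for $u^m$, and regard the two equations as a fixed-point problem in the norm

$$
\|W\|=\max_{0\le m\le n}(2K)^{n-m}|W^m|.
$$

The corresponding map sends the ball $\|W\|\le\rho$ into itself and has Lipschitz constant at most $9/16$. Its fixed point satisfies $|W^0|\le\rho(2K)^{-n}$. The second equation gives $\|s\|\le\|s\|/2+\rho/16$, so $|s^n|\le\rho/8$.

Thus an arbitrarily small initial change displaces unit $i$ at time $nt_*$ by at least $7\rho/8$, and unit $j$ by at most $\rho/8$. Put $\delta=\rho/4$. If the two units were within $\delta$ on the original orbit, they are at least $2\delta$ apart on the new one. Hence, for each $n_0$, the relatively closed set on which $|X_i^n-X_j^n|\le\delta$ for all $n\ge n_0$ has empty interior. The countable union of these sets contains the set in the theorem. ∎

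## VI. Conclusion

We have shown that the asymmetry parameter places no general restriction on the existence of chimeras. For an open and dense set of oscillators in the dissipative Newhouse domain, both frequency and amplitude chimeras are attractors at every angle. This includes direct coupling ($\alpha=0$), pure cross coupling ($\alpha=\pi/2$) and repulsive coupling ($\alpha=\pi$). Their lifetime is infinite, and the allowed coupling strength does not shrink as the ring grows.

The result extends the numerical findings of Ref. [5] from three models and part of a quarter circle to a generic class of flows and the full circle. Together with Theorem 4, it also gives a rigorous weak-coupling version of the conjecture of Ref. [6].

The theorems have definite limits. The constants $\varepsilon_0$, $\kappa$ and $\delta_0$ depend on the oscillator and can be very small. The incoherence established here is spatial disorder in amplitude and frequency; temporal chaos of the chimeras is not claimed. We have not verified the hypotheses at the particular parameter values simulated in Ref. [5], and the classical Lorenz attractor, being singular hyperbolic, is covered by neither Theorem 3 nor Theorem 4. That case, and coupling of order one, are not settled by these arguments.
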